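\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator\Mat{Mat}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\Sp{Sp}
\DeclareMathOperator\U{U}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{quest*}{Question}

\title{Linear-Depth Encoders for Quantum Convolutional Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study shift-invariant encoding circuits for quantum convolutional codes. We show that every such code with $n$ qudits per frame and degree $\nu$ has an encoder of depth $O(n+\nu)$, whatever the length of the stream. This proves the conjecture of Grassl and R\"otteler that polynomial depth always suffices. For $n\geq2$ our gates only connect adjacent frames, and for such gates the dependence on $\nu$ is optimal.

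We also use our reduction to determine the least number of ebits per frame that makes a given set of convolutional generators commute. The value conjectured by Wilde and Brun is attained exactly when it is an integer and a certain discriminant is a norm. It is never off by more than one.
\end{abstract}
\maketitle

\section*{Introduction}
A quantum convolutional code protects a stream of qudits that is divided into frames of $n$ qudits each \cite{OT03}. Its stabilizer is generated by $r$ Pauli operators of finite support and their shifts by whole frames. In algebraic terms, the generators are the columns of a $2n\times r$ matrix $H(t)$ of Laurent polynomials over a finite field, and they commute precisely when
\[
\Omega(t):=H(t^{-1})^TJH(t)
\]
vanishes, where $J$ is the standard symplectic matrix. The degree $\nu$ of the code, also called its overall constraint length, is at most the sum of the degrees of the generators.

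This paper is about the cost of encoding. An encoder is a circuit of Clifford gates that repeats in every frame and has finite depth, so that neither it nor its inverse can spread an error indefinitely. Grassl and R\"otteler \cite{GR06} gave an algorithm for finding encoders by repeated Smith normal form computations, with no polynomial bound on the depth. In \cite{GR07} they obtained depth polynomial in $n$ and $\nu$ for CSS-type and product constructions, and they conjectured that every convolutional stabilizer code has an encoder of polynomial depth \cite[Section~VII]{GR07}.

Houshmand, Hosseini-Khayat and Wilde \cite{HHW13} later proved polynomial bounds in a different model. There one unitary is applied to frame after frame and passes memory qubits along, so the depth of the whole circuit grows with the length of the stream. Two general results are also related. The block decomposition of quantum cellular automata \cite{GNVW12} produces finite-depth circuits, but these do not repeat in every frame. The theorem of Lubotzky, Mozes and Raghunathan \cite{LMR00} compares word length with degree in the relevant arithmetic group for fixed $n\geq2$, but does not control the dependence on $n$.

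We prove the conjecture with a linear bound. All implied constants are absolute.

\begin{thm*}[Theorem~\ref{thm:encoder}, Proposition~\ref{prop:lower}]
Every quantum convolutional code with frame size $n\geq2$, with $r$ independent generators and of degree $\nu$ has
\begin{enumerate}
\item an encoder of depth $O(n+\nu)$ whose two-qudit gates act within a frame or between adjacent frames, and
\item an encoder of depth $O(n(\nu+1))$ whose gates act on neighbouring qudits of the stream.
\end{enumerate}
Both use $O(n(r+\nu))$ gates per frame and no work qudits. Whenever $1\leq r<n$, some codes need depth at least $\nu/2$ in the first model and $n\nu/2$ in the second.
\end{thm*}

The case $n=1$ of the conjecture is covered by Remark~\ref{rem:n1}.

If $\Omega\neq0$, the generators can be made to commute by extending them to qudits held by the receiver, each of which costs one maximally entangled pair (ebit). Let $c(\Omega)$ be the least number of such qudits per frame, and let $\rho$ be the rank of $\Omega$. Wilde and Brun conjectured that the optimal number of ebits per frame is $\rho/2$, as it is for block codes \cite[Conjectures~1 and~2]{WB08}. They reached this value for CSS generators \cite{WB10a}, and for generators that can be brought to a standard form after merging several frames into one. They left open whether this form can always be reached, and what happens without merging \cite{WB10b}. Our second result computes $c(\Omega)$ from the discriminant $\Delta$ of $\Omega$, the determinant of its non-degenerate part.

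\begin{thm*}[Theorem~\ref{thm:ebits}]
If $\rho$ is even and $\Delta=g(t)g(t^{-1})$ for a Laurent polynomial $g$, then $c(\Omega)=\rho/2$. Otherwise $c(\Omega)=\lfloor\rho/2\rfloor+1$. Generators of degree at most $m$ have an optimal extension of degree at most $2m$.
\end{thm*}

It follows that both conjectures of Wilde and Brun fail at the given frame size (Remark~\ref{rem:counter}), and that both hold as statements about rates after merging a suitable number $\ell$ of frames. The existence of some such $\ell$ can also be deduced from work of Ruba and Yang, who show that these forms acquire a Lagrangian submodule after coarse-graining \cite[Proposition~28]{RY25}. We obtain the exact cost for every $\ell$ (Corollary~\ref{cor:merge}), and find that the least suitable $\ell$ can be exponential in $m$.

\subsection*{Reader's Guide}
A code is a totally isotropic subspace $V$ over the rational function field. It has two limits $V(0)$ and $V(\infty)$, which are orthogonal to each other. Our encoders come from the following alternative.
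\begin{itemize}
\item If the limits differ, then shifting one suitably chosen qudit by a frame lowers the degree, and we may prescribe the direction of the shift (Proposition~\ref{prop:shift}).
\item If they agree and $V$ is not constant, then a transvection of some degree $d\geq1$ lowers the degree by at least $d$ (Proposition~\ref{prop:transvection}).
\end{itemize}
The first step adapts the extraction of unitary factors of degree one that is familiar for definite forms, see \cite[Chapter~14]{Vai93} and \cite[Section~2]{HS19}. For a definite form, two nonzero orthogonal spaces cannot agree, so the second case does not arise there. The second step is a division with remainder, of the kind used in \cite{SVW08} for one qudit per frame.

Section~\ref{sec:prelim} sets up the notation, and Section~\ref{sec:reduction} proves the alternative. In Section~\ref{sec:circuits} we realize the basis changes and the transvections by short-range gates, in such a way that consecutive steps overlap in time. Section~\ref{sec:factor} treats the case $\Omega\neq0$. The main results are assembled in Section~\ref{sec:proofs}.

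\section{Preliminaries}\label{sec:prelim}
We use the polynomial description of Pauli operators from \cite{GR06}, with columns in place of rows. Phases are ignored, since one layer of Pauli operators corrects them.
\begin{itemize}
\item Let $k$ be a finite field, $R=k[t,t^{-1}]$ and $K=k(t)$. Qubits correspond to $k=\F_2$. We put $a^*(t)=a(t^{-1})$, and for matrices $^*$ includes transposition. A \emph{norm} is an element $aa^*$ with $a\in K^\times$. Vectors and matrices over $k$ are called \emph{constant}.
\item The space $K^{2n}$ has the basis $e_1,f_1,\dots,e_n,f_n$ and the form $\ip yz=y^*J_nz$, where $\ip{e_i}{f_i}=1=-\ip{f_i}{e_i}$ and all other products of basis vectors vanish. Thus $\ip yz^*=-\ip zy$. For $y\in R^{2n}$ we have $\ip yy=\gamma-\gamma^*$ with $\gamma\in tk[t]$. On $k^{2n}$ the form is the usual symplectic form.
\item The vectors $t^be_i$ and $t^bf_i$ stand for the operators $Z$ and $X$ on qudit $i$ of frame $b$, which has position $bn+i$ in the stream. The span of $e_i,f_i$ is the $i$-th \emph{wire}.
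\item We write $\U_n(R)=\{\,U\in\GL_{2n}(R)\mid U^*J_nU=J_n\,\}$.
\item A \emph{gate} of \emph{delay} $|d|$ on wires $i\neq j$ is an element of $\U_n(R)$ that preserves the $k$-span of $e_i,f_i,t^de_j,t^df_j$ and fixes the other wires pointwise. It represents one two-qudit Clifford gate, repeated in every frame on disjoint pairs of qudits. For qubits it is a product of boundedly many of the Hadamard, phase and CNOT gates of \cite{GR06}, because these generate $\Sp_4(\F_2)$.
\item A \emph{layer} is a product of gates on pairwise disjoint wires. A \emph{circuit of depth $h$} is a product of $h$ layers. Its \emph{size} is the number of gates in it, that is, the number of physical gates per frame.
\item A \emph{code} is a totally isotropic subspace $V\subseteq K^{2n}$, with stabilizer $V\cap R^{2n}$. Let $Z_r$ be the code spanned by $e_{n-r+1},\dots,e_n$. An \emph{encoder} for a code $V$ of dimension $r$ is a circuit $U$ with $UZ_r=V$.
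\end{itemize}
Given generators of $V$ may span only a submodule of finite index in $V\cap R^{2n}$. In that case we encode a subcode of the same rate, as is done in \cite{GR06}. This cannot be avoided, because an encoder maps $Z_r\cap R^{2n}$ onto $V\cap R^{2n}$.

\subsection{The Degree of a Subspace}
For $x\in\{0,\infty\}$ let $v_x$ be the order of vanishing at $x$ and $\cO_x\subseteq K$ its valuation ring. The valuation of a vector is the least valuation of its entries.

Let $V\subseteq K^{2n}$ be a subspace of dimension $r$. Choose a vector $p$ spanning $\bigwedge^rV$ whose coordinates are coprime elements of $R$. It is unique up to a unit of $R$, and the \emph{degree} of $V$ is
\[
\deg V:=-v_0(p)-v_\infty(p)\geq0.
\]
This is the usual degree of a convolutional code \cite{For75}. If $V$ has a basis of polynomial vectors of degrees $m_1,\dots,m_r$, then $\deg V\leq\sum m_i$. Invertible constant matrices preserve the degree.

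The module $V_x:=V\cap\cO_x^{2n}$ is a direct summand of $\cO_x^{2n}$. The values of its elements at $x$ form an $r$-dimensional space $V(x)\subseteq k^{2n}$. By Nakayama's lemma, $r$ elements form a basis of $V_x$ if and only if their values form a basis of $V(x)$.

\begin{lem}\label{lem:degree}
Let $U\in\GL_{2n}(R)$. Suppose that for each $x\in\{0,\infty\}$ the module $V_x$ has a basis $y_1,\dots,y_r$ with $\sum_iv_x(Uy_i)\geq d_x$. Then $\deg UV\leq\deg V-d_0-d_\infty$.
\end{lem}
\begin{proof}
As $\bigwedge^rU$ is invertible over $R$, the vector $p'=(\bigwedge^rU)p$ again has coprime coordinates. Fix $x$ and write $y_1\wedge\dots\wedge y_r=\gamma p$ with $\gamma\in K^\times$. Then $v_x(\gamma p)=0$, while $\gamma p'=Uy_1\wedge\dots\wedge Uy_r$ has valuation at least $d_x$. Hence $v_x(p')\geq v_x(p)+d_x$.
\end{proof}

\begin{lem}\label{lem:orthogonal}
If $V$ is a code, then $V(0)\perp V(\infty)$.
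\end{lem}
\begin{proof}
Let $y\in V_0$ and $z\in V_\infty$. Then $y^*$ is regular at $\infty$ with value $y(0)^T$. Evaluating $y^*J_nz=0$ at $\infty$ gives $\ip{y(0)}{z(\infty)}=0$.
\end{proof}

\section{Degree Reduction}\label{sec:reduction}
In this section $V\subseteq K^{2n}$ is a code. Substituting $t^{-1}$ for $t$ in all coordinates turns $V$ into a code of the same degree and exchanges $V(0)$ with $V(\infty)$. We call this \emph{reflection}.

\subsection{Shifting One Qudit}
For $u,w\in k^{2n}$ with $\ip uw=1$, let $S_{u,w}\in\U_n(R)$ multiply $u$ and $w$ by $t^{-1}$ and fix their orthogonal complement.

\begin{prop}\label{prop:shift}
Suppose that $V(0)\neq V(\infty)$, and let $\varepsilon\in\{1,-1\}$. Then there are $u,w\in k^{2n}$ with $\ip uw=1$ and $\deg S_{u,w}^\varepsilon V<\deg V$.
\end{prop}
\begin{proof}
By reflection we may assume $\varepsilon=1$. The two limits have the same dimension, so there is $u\in V(\infty)\setminus V(0)$. Since $u\notin(V(0)^\perp)^\perp$, there is $w\in V(0)^\perp$ with $\ip uw=1$. By Lemma~\ref{lem:orthogonal}, also $u\in V(0)^\perp$. Let $P$ be the orthogonal projection onto the span of $u$ and $w$. Then $P$ vanishes on $V(0)$, and
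\[
S_{u,w}=(1-P)+t^{-1}P.
\]
For $y\in V_0$, the vector $Py$ vanishes at $0$, so $S_{u,w}y$ is regular there. At $\infty$ the matrix $S_{u,w}$ is regular, and its value annihilates $u$. Choose a basis of $V_\infty$ whose first member has the value $u$. Lemma~\ref{lem:degree} then applies with $d_0=0$ and $d_\infty=1$.
\end{proof}

\subsection{Division with Remainder}
Let $u,w\in R^{2n}$ span a totally isotropic subspace, possibly a line, and let $a\in R$. We use the Eichler transvection
\[
T_{u,w,a}\colon y\mapsto y+a\ip wy\,u+a^*\ip uy\,w.
\]
It preserves the form, since the four cross terms cancel in pairs by $\ip yz^*=-\ip zy$. It is additive in $a$, so it lies in $\U_n(R)$. The definition also gives
\begin{equation}\label{eq:rules}
UT_{u,w,a}U^{-1}=T_{Uu,Uw,a}\qquad\text{and}\qquad T_{\alpha u,\beta w,a}=T_{u,w,\alpha\beta^*a}
\end{equation}
for $U\in\U_n(R)$ and $\alpha,\beta\in R$.

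The degree $d$ in the next statement can be as large as $\deg V$. What matters is that the gain is proportional to it.

\begin{prop}\label{prop:transvection}
Suppose that $V(0)=V(\infty)$ and that $V$ is not spanned by constant vectors. Then there are nonzero $u,w\in k^{2n}$ with $\ip uw=0$, an integer $d\geq1$ and $a\in R$ with exponents in $[-d,d]$ such that
\[
\deg T_{u,w,a}V\leq\deg V-d.
\]
\end{prop}
\begin{proof}
The space $E:=V(0)=V(\infty)$ is totally isotropic by Lemma~\ref{lem:orthogonal}. Write $k^{2n}=E\oplus F$. For both $x\in\{0,\infty\}$, the projection along $F$ maps $V_x$ bijectively onto $\cO_xE$, because it maps $V(x)$ bijectively onto $E$. So for each $z\in E$ there is a unique $\Phi(z)\in KF$ with $z+\Phi(z)\in V$, and $\Phi(z)$ is regular at $0$ and $\infty$. Its values at these points lie in $E\cap F=0$. As $z$ runs through a basis of $E$, the vectors $z+\Phi(z)$ form a basis of both $V_0$ and $V_\infty$.

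By hypothesis $\Phi\neq0$. Choose $u\in E$ and $x$ so that $d:=v_x(\Phi(u))\geq1$ is minimal. By reflection we may assume $x=\infty$. The value of $t^d\Phi(u)$ at $\infty$ is a nonzero element of $F$, so it is not in $E=(E^\perp)^\perp$. Hence there is $w\in E^\perp$ such that
\[
\beta:=\ip w{\Phi(u)}\quad\text{satisfies}\quad v_\infty(\beta)=d.
\]
Let $a\in k[t]$ be the polynomial part of $-1/\beta$. Then $\deg a=d$ and $v_\infty(1+a\beta)>d$. Put $T=T_{u,w,a}$.

Both $u$ and $w$ are orthogonal to $E$. For $z\in E$ we therefore get
\[
T(z+\Phi(z))=z+\Phi(z)+a\ip w{\Phi(z)}\,u+a^*\ip u{\Phi(z)}\,w.
\]
This vector is regular at $0$ and $\infty$, because $\Phi(z)$ vanishes to order at least $d$ at both points, while $a$ and $a^*$ have poles of order at most $d$. For $z=u$ it equals
\[
(1+a\beta)u+\Phi(u)+a^*\ip u{\Phi(u)}\,w.
\]
As $a^*$ is regular at $\infty$, all three terms vanish there to order at least $d$. Extend $u$ to a basis of $E$ and apply Lemma~\ref{lem:degree} with $d_0=0$ and $d_\infty=d$.
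\end{proof}

\begin{cor}\label{cor:transitive}
For every code $V$ of dimension $r$ there is $U\in\U_n(R)$ with $UV=Z_r$.
\end{cor}
\begin{proof}
Apply the two propositions until $V$ is spanned by constant vectors. Then use Witt's theorem in the symplectic space $k^{2n}$.
\end{proof}

\section{Circuits of Short Range}\label{sec:circuits}
In this section $n\geq2$. Put $S=S_{e_n,f_n}$, the shift of the last wire. Let $\Gamma_0$ be the group of constant gates on wires $n-1$ and $n$, and let $\Gamma_1=S\Gamma_0S^{-1}$. The elements of $\Gamma_1$ are gates of delay one. They couple qudit $n-1$ of each frame to qudit $n$ of the preceding frame.

\subsection{Sweeps}
A \emph{sweep} is a product $g_{n-1}\cdots g_1$, where $g_i$ is a constant gate on wires $i$ and $i+1$ for $i<n-1$, and $g_{n-1}\in\Gamma_0\cup\Gamma_1$. Factors may be trivial. We call the sweep \emph{constant} if $g_{n-1}\in\Gamma_0$. If $g$ is a constant sweep, then $SgS^{-1}$ is a sweep.

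\begin{lem}\label{lem:pipeline}
A product of $N$ sweeps is a circuit of depth at most $n+2N$ and size at most $nN$.
\end{lem}
\begin{proof}
Put the $i$-th gate of the $s$-th sweep into layer $i+2s$. Two gates in the same layer have indices $i$ differing by at least two, so they use disjoint wires. The order within a sweep is kept. If gate $i$ of sweep $s$ shares a wire with gate $i'$ of a later sweep $s'$, then $i'\geq i-1$, and so $i'+2s'>i+2s$. Thus only commuting gates have been reordered.
\end{proof}

\begin{lem}\label{lem:sweeps}
Let $u,w\in k^{2n}$ with $u\neq0$. There is a product $g$ of two constant sweeps such that
\begin{enumerate}
\item $(gu,gw)=(e_n,f_n)$ if $\ip uw=1$,
\item $(gu,gw)=(e_{n-1},e_n)$ if $u,w$ are orthogonal and linearly independent,
\item $gu=e_{n-1}$ if $w\in ku$.
\end{enumerate}
Moreover, an $r$-dimensional code spanned by constant vectors is mapped to $Z_r$ by a product of $r$ constant sweeps, of which only the first acts on wire $n$.
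\end{lem}
\begin{proof}
The group $\Sp_4(k)$ is transitive on nonzero vectors. So one sweep clears the components of $u$ on wires $1,\dots,n-1$ in turn and sends $u$ to $e_n$. The first $n-2$ gates of a second sweep fix $e_n$ and clear the image of $w$ on wires $1,\dots,n-2$. Both vectors now lie in the last two wires, and Witt's theorem provides the final gate.

For the last claim let $E\subseteq k^{2n}$ be totally isotropic and nonzero. After one sweep we have $e_n\in E$. Then $E\perp e_n$, so $E=ke_n\oplus E'$ with $E'$ contained in the first $n-1$ wires. Continue with $E'$. If only wire $1$ is left, a gate acting on that wire alone suffices.
\end{proof}

\subsection{Avoiding Long Delays}
For $a\in R$ put $C(a)=T_{e_{n-1},e_n,a}$ and $D(a)=T_{e_{n-1},e_{n-1},a}$. By \eqref{eq:rules},
\begin{equation}\label{eq:conj}
SC(a)S^{-1}=C(ta)\qquad\text{and}\qquad SD(a)S^{-1}=D(a).
\end{equation}

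\begin{lem}\label{lem:delay}
If the exponents of $a$ lie in $[-d,d]$ with $d\geq1$, then $C(a)$ and $D(a)$ are products of $O(d)$ elements of $\Gamma_0\cup\Gamma_1$.
\end{lem}
\begin{proof}
Let $\Sigma\in\Gamma_0$ swap the last two wires. The product of two gates $Y=(S\Sigma S^{-1})\Sigma$ multiplies wire $n-1$ by $t$ and wire $n$ by $t^{-1}$. Hence $YC(b)Y^{-1}=C(t^2b)$ for all $b\in R$. Write $a=\sum_{j=-d}^dt^{2j}(\lambda_j+\lambda_j't)$ with $\lambda_j,\lambda'_j\in k$. Then
\[
C(a)=\prod_{j=-d}^dY^j\,C(\lambda_j)\,C(\lambda_j't)\,Y^{-j}.
\]
Here $C(\lambda_j)\in\Gamma_0$ and $C(\lambda'_jt)\in\Gamma_1$. The powers of $Y$ telescope, leaving $4d$ factors $Y^{\pm1}$. This proves the claim for $C(a)$.

Now choose $h\in\Gamma_0$ with $he_{n-1}=e_{n-1}$ and $he_n=e_{n-1}+e_n$. Then
\[
hC(a)h^{-1}=T_{e_{n-1},e_{n-1}+e_n,a}=D(a)C(a),
\]
so $D(a)=hC(a)h^{-1}C(-a)$.
\end{proof}

\section{Factorizations of Commutation Matrices}\label{sec:factor}
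Let $H\in\Mat_{2n\times r}(R)$ be arbitrary, and let $\Omega=H^*J_nH$ have rank $\rho$. It induces a non-degenerate form on the free module $R^r/\ker\Omega$. The determinant $\Delta$ of this form is the \emph{discriminant} of $\Omega$. It is well defined up to the square of a nonzero constant, and $\Delta=1$ if $\rho=0$.

Appending $Q\in\Mat_{2c\times r}(R)$ to $H$ makes the columns commute exactly when $Q^*J_cQ=-\Omega$. Exchanging every $e_i$ with $f_i$ removes the sign. So $c(\Omega)$ is the least $c$ for which there is a factorization
\[
\Omega=Q^*J_cQ,\qquad Q\in\Mat_{2c\times r}(R).
\]
We call $Q$ \emph{optimal} if $c=c(\Omega)$. In an optimal $Q$ no row vanishes, since the corresponding wire would contribute nothing to $\Omega$ and could be deleted.

\begin{lem}\label{lem:complement}
Let $Q$ be optimal, with column space $W\subseteq K^{2c}$. Then $W^\perp$ is anisotropic and $\dim W^\perp\leq2$. If $\dim W^\perp=2$, then the determinant of $W^\perp$ is not a norm.
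\end{lem}
\begin{proof}
Suppose that $W^\perp$ contains an isotropic line. By Corollary~\ref{cor:transitive}, some $U\in\U_c(R)$ maps it to $Ke_c$. Then $UQ$ is optimal and its $f_c$-row vanishes, a contradiction.

The map $y\mapsto\ip yy/(t-t^{-1})$ is therefore an anisotropic quadratic form in $2\dim W^\perp$ variables over the fixed field $k(t+t^{-1})$. Over a rational function field in one variable over a finite field, every quadratic form in at least five variables has a nontrivial zero \cite{Lan52}. Hence $\dim W^\perp\leq2$.

In dimension two, choose an orthogonal basis $y_1,y_2$ and put $\alpha_i=\ip{y_i}{y_i}$, so that $\alpha_i^*=-\alpha_i$. If $\alpha_1\alpha_2=\gamma\gamma^*$, then the product of $\alpha_2y_1+\gamma y_2$ with itself is $-\alpha_2^2\alpha_1+\gamma\gamma^*\alpha_2=0$. This is impossible.
\end{proof}

To bound degrees we use the splitting theorem for vector bundles on the projective line \cite{HM82}, in the following form. Given an $\cO_0$-lattice $L_0$ and an $\cO_\infty$-lattice $L_\infty$ of full rank in $K^N$, there are integers $a_i$ and a basis $(b_i)$ of $R^N$ such that $(b_i)$ is a basis of $L_0$ and $(t^{a_i}b_i)$ is a basis of $L_\infty$. These properties persist if we add $\varphi b_i$ to $b_j$, where $i\neq j$ and $\varphi\in k[t]$ has degree at most $a_i-a_j$.

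\begin{prop}\label{prop:degreebound}
If the entries of $H$ are polynomials of degree at most $m$, then there is an optimal $Q$ whose entries are polynomials of degree at most $2m$.
\end{prop}
\begin{proof}
Let $Q$ be optimal. Let $L_0$ be generated by the columns of $Q$ and $t^M\cO_0^{2c}$, and put $L_\infty=\{\,z\mid\ip{L_0}z\subseteq\cO_\infty\,\}$. The exponents of $\Omega$ are at most $m$, so for large $M$ the columns of $Q$ lie in $L_0\cap t^mL_\infty$. Take a basis $(b_i)$ as above. The $b_i$-coordinates of the columns are then polynomials of degree at most $m+a_i$.

Put $G_{ij}=\ip{b_i}{b_j}$. The matrix $(G_{ij}t^{a_j})$ is invertible over $\cO_\infty$. Together with $G^*=-G$, this shows that the exponents of $G_{ij}$ lie in $[a_i,-a_j]$. Since $\det G\in k^\times$, it also shows that $\sum a_i=0$. Choose a permutation $\sigma$ with $G_{i\sigma(i)}\neq0$ for all $i$. The numbers $a_i+a_{\sigma(i)}$ are non-positive and add up to zero, so they all vanish.

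Let $a=a_1\geq0$ be the largest of the $a_i$. Then all $a_j\geq-a$. So $G_{1j}=0$ unless $a_j=-a$, in which case $G_{1j}\in kt^a$. Moreover $G_{11}=0$, because it has no constant term. After renumbering and scaling, we have $a_2=-a$ and $G_{12}=t^a$. We now make three changes of the permitted kind.
\begin{itemize}
\item For $j>2$ with $a_j=-a$, add a constant multiple of $b_2$ to $b_j$ to achieve $G_{1j}=0$.
\item For $j>2$, add $t^aG_{2j}b_1$ to $b_j$ to achieve $G_{2j}=0$.
\item Write $G_{22}=\gamma-\gamma^*$ with $\gamma\in tk[t]$ of degree at most $a$. Add $t^a\gamma b_1$ to $b_2$ to achieve $G_{22}=0$.
\end{itemize}
The pair $b_1,t^{-a}b_2$ now has Gram matrix $J_1$ and is orthogonal to the other $b_j$. The coordinates of the columns with respect to this pair are polynomials of degree at most $m+a$, and the second coordinate vanishes if $a>m$.

Repeat the argument with the remaining $b_j$. This gives a basis of $R^{2c}$ with Gram matrix $J_c$, and the coordinates of the columns in this basis form another optimal factorization. None of its rows vanishes, so $a\leq m$ for every pair.
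\end{proof}

\section{Proof of the Main Theorems}\label{sec:proofs}
The shift $S$ is not among our gates, and accumulated shifts would create long delays. We avoid them by alternating the direction in Proposition~\ref{prop:shift}.

\begin{thm}\label{thm:encoder}
Let $n\geq2$ and let $V\subseteq K^{2n}$ be a code of dimension $r\geq1$ and degree $\nu$. Then $V$ has
\begin{enumerate}
\item an encoder of depth $O(n+\nu)$ whose gates have delay at most one, and
\item an encoder of depth $O(n(\nu+1))$ whose gates act on neighbouring qudits of the stream.
\end{enumerate}
Both have size $O(n(r+\nu))$.
\end{thm}
\begin{proof}
We construct a circuit that maps $V$ to $Z_r$. Its inverse is the encoder. Put
\[
\mu(V)=\min\{\deg V,\ \deg S^{-1}V\}\leq\nu,
\]
and write $V=S^\eta V'$ with $\eta\in\{0,1\}$ and $\deg V'=\mu(V)$. There are three cases.

Case 1: $V'(0)\neq V'(\infty)$. Apply Proposition~\ref{prop:shift} to $V'$ with $\varepsilon=2\eta-1$, and take $g$ from Lemma~\ref{lem:sweeps}(1). Then $gS_{u,w}=Sg$, so $\deg S^\varepsilon gV'<\mu(V)$. The matrix $S^\eta gS^{-\eta}$ is a product of two sweeps and maps $V$ to $\widetilde V=S^\eta gV'$. The code $S^\varepsilon gV'$ equals $\widetilde V$ if $\eta=1$, and $S^{-1}\widetilde V$ if $\eta=0$. Thus two sweeps lower $\mu$ by at least one.

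Case 2: $V'(0)=V'(\infty)$, and $V'$ is not spanned by constant vectors. Apply Proposition~\ref{prop:transvection} to $V'$ to get $T=T_{u,w,a}$ and $d$. If $w\in ku$, we rescale $a$ and assume $w=u$. Take $g$ from Lemma~\ref{lem:sweeps}(2) or (3). Then $X=gTg^{-1}$ is $C(a)$ or $D(a)$. By \eqref{eq:conj} and Lemma~\ref{lem:delay}, the matrix
\[
(S^\eta XS^{-\eta})(S^\eta gS^{-\eta})
\]
is a product of $O(d)$ sweeps. It maps $V$ to $S^\eta gTV'$, and $\deg gTV'\leq\mu(V)-d$. Thus $O(d)$ sweeps lower $\mu$ by at least $d$.

Case 3: $V'$ is spanned by constant vectors. By Lemma~\ref{lem:sweeps} there is a product $g$ of $r$ constant sweeps with $gV'=Z_r$. Since $SZ_r=Z_r$, the product of $r$ sweeps $S^\eta gS^{-\eta}$ maps $V$ to $Z_r$.

We repeat the first two cases as long as one of them applies. As $\mu$ is never negative, we reach Case~3 after $O(\nu)$ sweeps in total. Since $r\leq n$, Lemma~\ref{lem:pipeline} gives (1) and its size bound.

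For (2), only the gates in $\Gamma_1$ have to be replaced. Such a gate acts on the positions $bn$ and $bn+n-1$ for all $b\in\Z$. These are the end points of pairwise disjoint intervals, so swaps within the intervals turn it into $O(n)$ gates on neighbouring qudits. Every sweep then has depth and size $O(n)$. We use this bound for all sweeps up to and including the first one of Case~3. The last $r-1$ sweeps do not act on wire $n$. They are therefore constant, and have total depth $O(n)$ by Lemma~\ref{lem:pipeline}.
\end{proof}

\begin{rem}\label{rem:n1}
For $n=1$ there are no gates on two wires. The gate set of \cite{GR06} then consists of the one-qubit gates and the controlled-sign gates $T_{e_1,e_1,t^j}$ with $j\neq0$, each of which has physical depth at most two. Orthogonal lines in a symplectic plane coincide, so only Proposition~\ref{prop:transvection} is needed, and it gives $w\in ku$. Up to a constant change of basis, its transvection is a product of $O(d)$ such gates. So there is an encoder of depth $O(\nu+1)$, and the conjecture of Grassl and R\"otteler holds for every frame size.
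\end{rem}

\subsection{Lower Bounds}
The depth in Theorem~\ref{thm:encoder}(1) has the optimal order for $\nu\geq n$, and the depth in (2) has the optimal order for all $\nu\geq1$. For $r\leq n/2$ and $\nu\geq r$, even gates of polynomially bounded delay can improve the size by at most a logarithmic factor. These claims follow from the next proposition.

\begin{prop}\label{prop:lower}
Let $1\leq r<n$, $\nu\geq1$ and $q=|k|$.
\begin{enumerate}
\item There is a code of dimension $r$ and degree $\nu$ that needs depth at least $\nu/2$ with gates of delay at most one, and at least $n\nu/2$ with gates on neighbouring qudits.
\item For every $L$ there is a code of dimension $r$ and degree at most $\nu$ all of whose encoders with delays at most $L$ have size at least
\[
\frac{(n-r)(\nu+1)}{10+\log_q\bigl(n^2(2L+1)\bigr)}.
\]
\end{enumerate}
\end{prop}
\begin{proof}
For (1), take the code spanned by $e_1+t^\nu e_n,e_2,\dots,e_r$. If $U$ is an encoder, then some $Ue_j$ in the code has a nonzero $e_1$-coordinate $\varphi$, and its $e_n$-coordinate is $t^\nu\varphi$. Its support thus contains two qudits that are $\nu$ frames and at least $n\nu$ positions apart. The vector $e_j$ is supported on one qudit. A layer enlarges the support on either side by at most one frame in the first model, and by at most one position in the second.

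For (2), consider the codes spanned by $e_1+\sum_{i>r}\varphi_ie_i,e_2,\dots,e_r$, where the $\varphi_i$ are polynomials of degree at most $\nu$. These are $q^{(n-r)(\nu+1)}$ different codes. Since $|\Sp_4(k)|<q^{10}$, there are at most $\bigl(n^2(2L+1)q^{10}\bigr)^N$ products of at most $N$ admissible gates, and each of them encodes only one $r$-dimensional code.
\end{proof}

\subsection{Entanglement}
We return to the notation of Section~\ref{sec:factor}.

\begin{thm}\label{thm:ebits}
If $\rho$ is even and $\Delta=gg^*$ for some $g\in R$, then $c(\Omega)=\rho/2$. Otherwise $c(\Omega)=\lfloor\rho/2\rfloor+1$. If $H$ is polynomial of degree at most $m$, the optimum is attained by a polynomial matrix of degree at most $2m$.
\end{thm}
\begin{proof}
Let $Q$ be optimal, with column space $W$. By Lemma~\ref{lem:complement} we have $W\cap W^\perp=0$. So $W$ is isometric to $K^r/\ker\Omega$, and $K^{2c}=W\oplus W^\perp$. This gives $\rho\leq2c\leq\rho+2$, which settles the case of odd $\rho$.

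Let $\rho$ be even. Since $\det J_c=1$, the product of $\Delta$ and the determinant of $W^\perp$ is a norm. By Lemma~\ref{lem:complement}, $\Delta$ is therefore a norm if and only if $W^\perp=0$. In a factorial ring with involution, an element that is a norm from the field of fractions is a norm from the ring \cite[Lemma~3.4]{HS19}. Applying this to $R$ gives the stated criterion. The degree bound is Proposition~\ref{prop:degreebound}.
\end{proof}

For qubits the criterion can be read off from the prime factorization of $\Delta$. Call a prime $\pi\in R$ \emph{self-reciprocal} if it is associated to $\pi^*$. Such a prime has even multiplicity in every norm. The other prime factors of $\Delta=\Delta^*$ come in pairs $\pi,\pi^*$, and $1$ is the only $*$-invariant unit of $\F_2[t,t^{-1}]$. So $\Delta$ is a norm exactly when all its self-reciprocal prime factors have even multiplicity.

\begin{rem}\label{rem:counter}
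The qubit generators $XX|ZI$ and $ZZ|YI$ have
\[
\Omega=\begin{pmatrix}t+t^{-1}&1+t\\1+t^{-1}&t+t^{-1}\end{pmatrix},\qquad\Delta=t^{-2}(t+1)^2(t^2+t+1).
\]
They need two ebits per frame, whereas \cite[Conjecture~1]{WB08} predicts one. These generators are imported from the quaternary check matrix $(1+\omega t,\ 1)$, where $\F_4=\F_2(\omega)$. Its hermitian Gram matrix $(\omega t+1+\omega^2t^{-1})$ has rank one. So the example also contradicts the quaternary case, \cite[Conjecture~2]{WB08}, at the given frame size.
\end{rem}

Finally we merge $\ell$ frames into one. Put $\tau=t^\ell$ and $R_\ell=k[\tau,\tau^{-1}]$. We regard $R^{2n}$ as an $R_\ell$-module with basis $t^je_i,t^jf_i$ for $0\leq j<\ell$, and keep only those terms of the form whose exponents are divisible by $\ell$. The columns of $H,tH,\dots,t^{\ell-1}H$ generate the same Pauli operators as before. Let $\Omega_\ell$ be their Gram matrix. Since $\Delta^*=\pm\Delta$, we can write
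\[
\Delta=\lambda t^{-s}\prod_{i=1}^{2s}(t-\alpha_i)
\]
with $\lambda\in k^\times$ and roots of unity $\alpha_i$ in an algebraic closure of $k$.

\begin{cor}\label{cor:merge}
We have $c(\Omega_\ell)=\ell\rho/2$ if $\ell\rho$ is even and
\[
\Delta_\ell=(-1)^{s(\ell-1)}\lambda^\ell\tau^{-s}\prod_{i=1}^{2s}(\tau-\alpha_i^\ell)
\]
equals $gg^*$ for some $g\in R_\ell$. Otherwise $c(\Omega_\ell)=\lfloor\ell\rho/2\rfloor+1$. The first case occurs whenever $\ell$ is even and $\alpha_i^\ell=1$ for all $i$.
\end{cor}
\begin{proof}
The matrix $\Omega_\ell$ represents multiplication by $\Omega$ on $R^r$, viewed as an $R_\ell$-linear map. After a change of basis over $R$ we may assume $\Omega=\Omega'\oplus0$ with $\det\Omega'=\Delta$. So $\Omega_\ell$ has rank $\ell\rho$, and its discriminant is the determinant of multiplication by $\Delta$ on the $R_\ell$-module $R$. Multiplication by $t-\alpha$ has determinant $(-1)^{\ell-1}(\tau-\alpha^\ell)$, so this discriminant is $\Delta_\ell$. Now apply Theorem~\ref{thm:ebits}. For the last claim take $g=\lambda^{\ell/2}(\tau-1)^s$.
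\end{proof}

\begin{rem}
Reaching the rate $\rho/2$ exactly can require exponentially many frames. Let $k=\F_2$, $m\geq2$ and $b=m-1$. Let $\alpha$ be a root of unity of order $2^b+1$. Its minimal polynomial $\pi$ is self-reciprocal of degree $2b$. The $*$-invariant element $\Omega=(t+t^{-1})t^{-b}\pi$ vanishes at $1$, so it has no constant term. Hence $\Omega=\gamma+\gamma^*$ for a polynomial $\gamma$ of degree $m$, and $\Omega$ is the commutation matrix of the single generator $e_1+\gamma f_1$.

Suppose that $\alpha^\ell\neq1$. Then $(\alpha^\ell)^{2^b}=\alpha^{-\ell}\neq\alpha^\ell$. So the minimal polynomial of $\alpha^\ell$ is self-reciprocal, and its degree $\delta$ divides $2b$ but not $b$. Its multiplicity $2b/\delta$ in $\Delta_\ell$ is therefore odd. By Corollary~\ref{cor:merge}, we have $c(\Omega_\ell)=\ell/2$ if and only if $2^m+2$ divides $\ell$.
\end{rem}

For gates of long delay, Theorem~\ref{thm:encoder} and Proposition~\ref{prop:lower} leave a logarithmic gap.

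\begin{quest*}
Suppose that delays polynomial in $n$ and $\nu$ are allowed. Does every qubit code of degree $\nu\geq n\geq2$ have an encoder of depth $O(\nu/\log\nu)$?
\end{quest*}

\end{document}
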